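\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Ga}{\Gamma}
\newcommand{\bF}{\mathbb F}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\g}{\mathbf g}
\newcommand{\h}{\mathbf h}
\newcommand{\G}{\mathbf G}
\newcommand{\cP}{\mathcal P}

\title[A Logarithmic Bound for the Product Replacement Graph]
{A Logarithmic Bound for the Connectivity of the Product Replacement Graph of Simple Groups of Lie Type}
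\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avni and Garion proved that the product replacement graph on the generating $k$-tuples of a finite quasi-simple group of Lie type of rank $r$ is connected for $k\geq c(r)$. Their function $c(r)$ grows at least exponentially.

We prove that one can take $c(r)=C\log(r+1)$, with $C$ an absolute constant. The main step concerns an arbitrary finite irreducible linear group of degree $n$: if $k$ is at least a constant times $\log n$, then Nielsen moves turn any generating $k$-tuple into one whose first $O(\log n)$ entries already act irreducibly.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Product Replacement Graph}
Let $\Ga$ be a finite group. A \emph{Nielsen move} on a tuple $(g_1,\dots,g_k)\in\Ga^k$ does one of three things: it multiplies an entry on the left or on the right by another entry or its inverse, it inverts an entry, or it exchanges two entries. These moves preserve the subgroup generated by the tuple. The \emph{extended product replacement graph} $\tilde X_k(\Ga)$ has the generating $k$-tuples of $\Ga$ as vertices and the Nielsen moves as edges. Its components are the orbits of $\Aut(F_k)$ on the epimorphisms from the free group $F_k$ onto $\Ga$.

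The product replacement algorithm of \cite{CLMNO} produces random elements of $\Ga$ by walking on the subgraph that uses only the multiplications. When $k$ exceeds the minimal number of generators of $\Ga$, this subgraph is connected exactly when $\tilde X_k(\Ga)$ is \cite[Proposition 2.2.1]{P}.

Throughout, logarithms are to base $2$ and the constants in $O(\cdot)$ are absolute.

\subsection{Connectivity for Simple Groups}
The central problem is the following.

\begin{conj}[Wiegold]
The graph $\tilde X_k(\Ga)$ is connected for every non-abelian finite simple group $\Ga$ and every $k\geq3$.
\end{conj}

It holds for $\PSL_2(p)$ \cite{Gi}, and for $\PSL_2(2^m)$ and the Suzuki groups \cite{E}. For $\PSL_2(q)$, connectivity is known when $k\geq4$ \cite{Ga}. The closest result to ours is due to Avni and Garion. Here a \emph{quasi-simple group of Lie type} is a perfect central extension of a finite simple group of Lie type.

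\begin{thm}[\cite{AG}]\label{thm:AG}
For each $r$ there is a number $c(r)$ such that $\tilde X_k(\Ga)$ is connected whenever $\Ga$ is a finite quasi-simple group of Lie type of rank at most $r$ and $k\geq c(r)$.
\end{thm}

The function $c(r)$ obtained in \cite{AG} is at least exponential. Bounds that are polynomial in $r$ are available if one lets them depend on the field $\bF_{p^f}$ of definition. A bound $O(r^2f)$ is recorded in \cite{AG}. Harper \cite{H} proved that an irredundant generating set has at most $10^5(r+\omega(f))^{10}$ elements, where $\omega(f)$ is the number of prime divisors of $f$, and connectivity follows when $k$ exceeds this by two. Bounds on irredundant sets cannot lead to a sublinear estimate, because the parabolic subgroups give irredundant generating sets at least as large as the twisted rank.

\subsection{Main Theorem}
We show that logarithmically many generators suffice, over every finite field.

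\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. If $\Ga$ is a finite quasi-simple group of Lie type of rank $r$ and
\[
k\geq C\log(r+1),
\]
then $\tilde X_k(\Ga)$ is connected.
\end{thm}

The rank may be taken twisted or untwisted. Along the way we check that $\tilde X_k(A_m)$ is connected for $m\geq9$ and $k>15\log m+2$. Hence $k\geq C'\log\log|\Ga|$ suffices for every non-abelian finite simple group, with $C'$ absolute.

The main ingredient is a statement about arbitrary finite linear groups. Its proof is elementary.

\begin{thm}\label{thm:irr}
Let $\Ga$ be a finite group with an irreducible representation of dimension $n\geq2$ over an algebraically closed field. If $k\geq4\cdot10^7\log n$, then Nielsen moves take every generating $k$-tuple of $\Ga$ to one whose first $\lfloor210\log n\rfloor$ entries generate an irreducible subgroup.
\end{thm}

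Theorem \ref{thm:irr} is sharp up to the constants. An extraspecial group of order $2^{2a+1}$ is generated by $2a$ elements and has an irreducible complex representation of dimension $2^a$, on which every proper subgroup is reducible.

Call a generating tuple \emph{Nielsen redundant} if Nielsen moves take it to a tuple that still generates after one entry is deleted. Cohen and Vigdorovich \cite[Theorem 1.2]{CV} proved the following transfer principle. For a connected simple complex algebraic group, and for its compact form, the length of a generating tuple that is not Nielsen redundant is at most the upper limit, over primes $p$, of the largest such length for the simply connected group of the same type over $\bF_p$. Theorem \ref{thm:main} therefore gives:

\begin{cor}
Let $G$ be a connected simple complex algebraic group with the Zariski topology, or a connected compact simple Lie group, of rank $r$. Every topologically generating tuple of $G$ of length at least $\max\{3,C\log(r+1)\}$ is Nielsen redundant.
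\end{cor}

Polynomial bounds for this problem were proved in \cite{CV} and \cite{CDM}. Further quantitative results on linear and compact variants of Wiegold's conjecture are announced in \cite[\S4]{AGe}.

We do not prove Wiegold's conjecture, nor a bound independent of $r$. The extraspecial example shows that such a bound cannot come from improving Theorem \ref{thm:irr} in its present generality. Unlike \cite{AG}, our proof of Theorem \ref{thm:main} uses the classification of finite simple groups. It also quotes Theorem \ref{thm:AG} for the ranks below an absolute bound.

\subsection{Organization}
The overall plan comes from \cite{AG}: use invariant subspaces to make a few entries generate a subgroup with very restricted overgroups, and then enlarge this subgroup to $\Ga$.

Section 2 introduces the subgroups we aim for, which we call thick, and bounds the length of certain chains of them. Section 3 contains the new idea. We show that a subspace which is almost invariant under all the elements that Nielsen moves can produce is close to an invariant subspace. The reason is that freezing a bounded number of entries allows us to halve the error. It follows that one well-chosen entry enlarges the linear span of a subgroup by a constant factor, or shrinks its codimension by a constant factor. This gives Theorem \ref{thm:irr}. Section 4 combines the two parts. One verification in characteristic $2$ is left to the appendix.

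\section{Thick Subgroups of Classical Groups}

\subsection{Notation}\label{sub:notation}
In this section $\Ga$ is one of the quasi-simple groups $\SL_n(q)$, $\SU_n(q)$, $\Sp_n(q)$, $\Omega^\epsilon_n(q)$, where $q$ is a power of $p$, and $q$ is odd in the orthogonal case with $n$ odd. We call these the \emph{classical groups of degree $n$}. We assume that $n\geq n_0$, a sufficiently large absolute constant.

Let $V$ be the natural module, with scalars extended to $\Fp$. The group $\Ga$ acts on $\End(V)$ by conjugation. Let $Z$ be the group of scalars in $\Ga$. For $Z\leq H\leq\Ga$ we write $\bar H=H/Z$.

We use the following known facts.

\begin{enumerate}
\item[(F1)] The $\Ga$-module $\End(V)$ has at most seven composition factors. The non-trivial ones have dimension at least $n(n-1)/2-2$, with one exception: if $p=2$ and $\Ga$ is symplectic or orthogonal, one factor is a Frobenius twist of $V$. This is the usual description of the adjoint module and of $\Lambda^2V$ and $S^2V$; see \cite[Theorem 5.1]{Lu} and \cite{St}.

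\item[(F2)] Let $S$ be a simple group of Lie type with a non-trivial projective representation of degree $a$, in a characteristic (possibly $0$) other than the defining one. Then $\log|\Aut S|=O(\log^2a)$. Indeed, if $S$ has rank $l$ over $\bF_s$, then $l\log s=O(\log a)$ by \cite{LS}, while $\log|\Aut S|=O(l^2\log s)$.

\item[(F3)] For $m\geq9$, a non-trivial projective representation of $A_m$ has degree at least $m-2$ \cite[Proposition 5.3.7]{KL}.

\item[(F4)] With finitely many exceptions, a quasi-simple group of Lie type in characteristic $p$ is a quotient of the group $\G^F$ of fixed points of a Frobenius map on a simply connected simple algebraic group $\G$. Let $p^f$ be the size of its field and let $\phi$ be the standard $p$-th power automorphism. Every irreducible $\Fp\G^F$-module extends to $\G$ and has a unique expression
\[
V_0\otimes V_1^{\phi}\otimes\dots\otimes V_{f-1}^{\phi^{f-1}}
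\]
in which the $V_i$ are \emph{basic}, that is, irreducible and $p$-restricted, with the usual further restriction for the Suzuki and Ree groups \cite{St}. The automorphism $\phi^f$ of $\G^F$ has order at most $3$ and permutes the basic modules. Modulo inner-diagonal automorphisms, $\langle\phi\rangle$ has index at most $6$ in $\Aut(\G^F)$ \cite[\S2.5]{GLS}.

\item[(F5)] Let $\G$ be classical of rank $l>11$, and not of type $B_l$ if $p=2$. A non-trivial irreducible $\G$-module of dimension less than $l^2/2$ is a Frobenius twist of the natural module or of its dual. This follows from \cite[Theorem 5.1]{Lu} and the tensor product theorem.
\end{enumerate}

\subsection{The Field $\kappa(H)$}
For a finite group $H\leq\GL(V)$, let $\kappa(H)$ be the subfield of $\Fp$ generated by the traces of the elements of $H$. For a classical group over $\bF_s$ on its natural module, this field is $\bF_s$, or $\bF_{s^2}$ in the unitary case. We write $E[H]$ for the span of $H$ over a subfield $E$ of $\Fp$.

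\begin{lem}\label{lem:form}
Let $H\leq\GL(V)$ be finite and irreducible, and let $E\supseteq\kappa(H)$ be a finite field. Then $E[H]\otimes_E\Fp=\End(V)$, so $E[H]\cong M_n(E)$. A finite group $L$ with $H\leq L\leq\GL(V)$ satisfies $\kappa(L)\subseteq E$ if and only if $L\subseteq E[H]$.
\end{lem}

\begin{proof}
By Burnside's theorem, $H$ contains a basis $h_1,\dots,h_{n^2}$ of $\End(V)$. The matrix $(\tr(h_ih_j))$ is invertible and has entries in $E$. So $x\in\sum Eh_i$ if and only if $\tr(xh_i)\in E$ for all $i$. In particular $E[H]=\sum Eh_i$, and both assertions follow.
\end{proof}

\subsection{Thick Subgroups}

\begin{defn}
A subgroup $H\leq\Ga$ is \emph{thick} if every $H$-invariant subspace of $\End(V)$ of dimension less than $n^2/3$ consists of scalars.
\end{defn}

Overgroups of thick subgroups are thick. A thick subgroup is irreducible: if it preserved a subspace $0\neq P\neq V$, it would preserve $\{y:yV\subseteq P,\ yP=0\}$, which has dimension at most $n^2/4$.

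\begin{lem}\label{lem:thick}
The group $\Ga$ is thick.
\end{lem}

\begin{proof}
Let $Y$ be an invariant subspace of dimension less than $n^2/3$. Outside the exceptional case of (F1), all composition factors of $Y$ are trivial. Since $\Ga$ is perfect, it then centralizes $Y$, and Schur's lemma applies. The exceptional case is treated in the appendix.
\end{proof}

The next proposition uses the Clifford-theoretic reductions familiar from Aschbacher \cite{As} and Guralnick--Tiep \cite{GT}.

\begin{prop}\label{prop:structure}
Let $H\geq Z$ be thick. Every non-trivial normal subgroup of $\bar H$ has order at least $n^2$. The group $\bar H$ has a unique minimal normal subgroup $\bar N=\bar N(H)$, and $H$ is of one of the following types.
\begin{enumerate}
\item[(a)] $\bar N$ is abelian of order $n^2$, or simple of Lie type in a characteristic other than $p$. Moreover, $\log|\bar H|=O(\log^2n)$.
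\item[(b)] $\bar H\cong A_m$ or $S_m$, with $9\leq m\leq n+2$.
\item[(c)] $\bar N=TZ/Z$, where $T\lhd H$ is a classical group of degree $n$ in characteristic $p$, acting on a Frobenius twist of its natural module or of its dual. The group $\bar H/\bar N$ is solvable, and $[\kappa(H):\kappa(T)]\leq n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N$ be a normal subgroup of $H$ with $N>Z$. By Clifford's theorem its span is a semisimple algebra. The center of this algebra is $H$-invariant of dimension at most $n$, so it is scalar. Thus the span is isomorphic to $M_a(\Fp)$, where $a>1$ divides $n$. Thickness gives $a^2\geq n^2/3$, so $a=n$. Hence $N$ is irreducible and $|\bar N|\geq n^2$.

Now let $\bar N$ be minimal normal. We will see that it contains its centralizer in $\bar H$, which gives uniqueness.

{\bf Case 1.} {\em $\bar N$ is abelian.} For $x,y\in N$ we have $yxy^{-1}=\chi_x(y)x$, where $\chi_x$ is a character of $\bar N$. By Schur's lemma, different cosets $xZ$ give different characters. So coset representatives are linearly independent, $|\bar N|=n^2$, and every character of $\bar N$ is some $\chi_x$. An element $h\in H$ centralizing $\bar N$ defines a character in the same way, so $h\in xZ$ for some $x\in N$. Therefore $\bar H/\bar N$ embeds in $\Aut\bar N$, whose order is at most $|\bar N|^{\log|\bar N|}$. This is type (a).

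{\bf Case 2.} {\em $\bar N$ is non-abelian.} The derived group $T=N'$ is irreducible. It is a central product of quasi-simple groups $T_1,\dots,T_e$, permuted transitively by $H$. So $V$ is a tensor product of $e$ modules of the same dimension $a\geq2$. The sum of the spans of the $T_i$ is $H$-invariant. If $e\geq2$, its dimension is at most $ea^2\leq2a^e=2n$, contradicting thickness. Hence $T$ is quasi-simple.

If $h\in H$ centralizes $\bar N$, then $x\mapsto[h,x]$ is a homomorphism $T\to Z$. It is trivial, so $h\in Z$. Thus $\bar N\leq\bar H\leq\Aut\bar N$. Since $|\bar N|\geq n_0^2$, we may disregard finitely many simple groups. By the classification, (F2) and (F3), either we are in type (a) or (b), or $\bar N$ is of Lie type in characteristic $p$.

In the last case write $T=\pi(\G^F)$, with $\pi:\G\to\GL(V)$ as in (F4). If $p=2$, we use type $C_l$ in place of $B_l$. Let $H_0$ be the subgroup of elements of $H$ inducing inner-diagonal automorphisms. Such an automorphism is conjugation by an element of $\G$. By Schur's lemma, each element of $H_0$ is a scalar multiple of an element of $\pi(\G)$. So $H_0$ preserves the Lie algebra of $\pi(\G)$, a non-scalar subspace of $\End(V)$ of dimension $\dim\G$.

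We bound $[H:H_0]$. In the decomposition of $V$ from (F4), the set $I=\{i\in\mathbb Z/f\mathbb Z:\dim V_i>1\}$ is non-empty and has at most $\log n$ elements. Twisting by $\phi$ translates $I$ by $1$. Hence at most $3\log n$ elements of $\langle\phi\rangle$ fix the isomorphism class of $V$. This class is fixed by $H$ and by the inner-diagonal automorphisms, so $[H:H_0]\leq18\log n$.

Applying thickness to the sum of the $H$-conjugates of the Lie algebra, we get
\[
\dim\G\geq\frac{n^2}{54\log n}.
\]
As $n$ is large, $\G$ is classical of rank $l>11$. Also $\dim\G\leq3l^2$, so $n<l^2/2$. By (F5), $T$ is as described in (c). The outer automorphism group of $\bar N$ is solvable, hence so is $\bar H/\bar N$.

Finally, put $E=\kappa(T)$. Each $h\in H$ normalizes $E[T]\cong M_n(E)$. By the Skolem--Noether theorem, $h=\lambda y$ with $y\in E[T]$ and $\lambda$ a scalar. Since $\det h=1$, we have $\lambda^n\in E^\times$. The scalars with this property form a finite cyclic group, and a generator has degree at most $n$ over $E$. So $[\kappa(H):E]\leq n$.
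\end{proof}

\subsection{Chains of Thick Subgroups}

\begin{prop}\label{prop:chain}
Let $Z\leq K_0<K_1<\dots<K_s\leq\Ga$ be thick subgroups, none of type {\rm(b)}, and put $\bar N_j=\bar N(K_j)$. Suppose that $\kappa(K_0)=\kappa(\Ga)$, and that $\bar K_j$ does not normalize $\bar N_{j-1}$ for any $j\geq1$. Then $s=O(\log n)$.
\end{prop}

\begin{proof}
We count the indices $j\geq1$ of each type.

{\bf Type (a).} First, $\bar N_j\not\leq\bar K_{j-1}$. Otherwise $\bar N_j$ is normal in $\bar K_{j-1}$, and so contains $\bar N_{j-1}$ as a normal subgroup. But $\bar N_j$ is simple or has order $n^2$. Either way $\bar N_{j-1}=\bar N_j$, against the hypothesis.

Let $a_j=[K_j:K_{j-1}]$. If $\bar N_j$ is abelian, then $\bar N_j\cap\bar K_{j-1}$ is a normal subgroup of $\bar K_{j-1}$ of order less than $n^2$. It is therefore trivial, and $a_j\geq n^2$. If $\bar N_j$ is non-abelian, it has a proper subgroup of index at most $a_j$, and hence a non-trivial complex representation of degree at most $a_j$. By Proposition \ref{prop:structure} and (F2), in both cases
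\[
\log a_j\geq c\lambda_j,\qquad\text{where }\lambda_j=\sqrt{\log|\bar K_j|}
\]
and $c>0$ is absolute. Thus
\[
\lambda_j-\lambda_{j-1}=\frac{\log a_j}{\lambda_j+\lambda_{j-1}}\geq\frac c2.
\]
The whole sequence $(\lambda_j)$ is increasing, and $\lambda_j=O(\log n)$ whenever $K_j$ has type (a). So there are $O(\log n)$ such indices.

{\bf Type (c).} Let $i<j$ be of this type, with classical normal subgroups $T_i$ and $T_j$. Since $T_i$ is perfect and $K_j/T_j$ is solvable, $T_i\leq T_j$. The inclusion is strict, because $K_j$ normalizes $T_j$ but not $T_i$.

The fields $\kappa(T_j)$ thus form an increasing chain of subfields of $\kappa(K_j)=\kappa(\Ga)$, each of index at most $n$. This chain has at most $1+\log n$ distinct members. Classical groups of degree $n$ with a given trace field have at most five different orders. So there are at most $5(1+\log n)$ indices of type (c).
\end{proof}

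\section{Nielsen Moves and Linear Representations}

In this section $\Ga$ is any finite group, $\g=(g_1,\dots,g_k)$ is a generating tuple, and modules are finite-dimensional.

\subsection{Relative Nielsen Moves}
Put $H_j(\g)=\langle g_1,\dots,g_j\rangle$. Write $\h\sim_j\g$ if $\h$ is obtained from $\g$ by Nielsen moves that alter only entries in positions greater than $j$. These entries may be multiplied by any other entry. For $0\leq j<k$, let
\[
\cP_j(\g)=\{h_{j+1}:\h\sim_j\g\}.
\]
Two observations will be used repeatedly. Let $\h\sim_j\g$.
\begin{enumerate}
\item[(P1)] If $j\leq l<k$, then $\cP_l(\h)\subseteq\cP_j(\g)$.
\item[(P2)] Every $x\in H_{k-1}(\h)$ is a product of two elements of $\cP_j(\g)$, namely $xh_k$ and $h_k^{-1}$. In particular $\cP_j(\g)$ generates $\Ga$.
\end{enumerate}

\subsection{Almost Invariant Subspaces}
Let $M$ be a $\Ga$-module. On the subspaces of $M$ we use the $\Ga$-invariant metric
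\[
\delta(U,W)=\dim U+\dim W-2\dim(U\cap W).
\]
Since $U\cap(X+Y)\supseteq(U\cap X)+(U\cap Y)$, it satisfies
\begin{equation}\label{eq:submod}
\delta(U,X+Y)+\delta(U,X\cap Y)\leq\delta(U,X)+\delta(U,Y).
\end{equation}

The first lemma is a version, for finite groups, of Wagner's theorem on almost invariant families \cite{W}. Quantitative forms of that theorem are due to Kazhdan--Polishchuk \cite{KP} and Polishchuk--Ryan \cite{PR}. We claim no novelty for the lemma, and include its short proof by the standard submodularity argument.

\begin{lem}\label{lem:median}
Let $K\leq\Ga$, and suppose that $\delta(U,xU)\leq t$ for all $x\in K$. Then there is a $K$-invariant subspace $W$ with $\delta(U,W)\leq t$.
\end{lem}

\begin{proof}
The function $f(X)=\sum_{x\in K}\delta(xU,X)$ is $K$-invariant. By \eqref{eq:submod}, a sum of two minimizers of $f$ is a minimizer. So there is a largest minimizer $W$, and it is $K$-invariant. Then $|K|\,\delta(U,W)=f(W)\leq f(U)\leq|K|\,t$.
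\end{proof}

Fix $b=10^7$. The following is the key step.

\begin{lem}\label{lem:halving}
Suppose that $k>j+b$, and that $\delta(U,xU)\leq t$ for all $x\in\cP_j(\g)$. Then there are $\h\sim_j\g$ and a subspace $W$ such that
\[
\delta(U,W)\leq6t\qquad\text{and}\qquad\delta(W,xW)\leq t/2\quad\text{for all }x\in\cP_{j+b}(\h).
\]
\end{lem}

The idea is to replace $U$ by a nearest $H_l(\h)$-invariant subspace. The distance to such a subspace grows with $l$ but stays bounded, so it soon almost stops growing. We would like to conclude that the subspace itself almost stops moving. To deal with near-ties between different subspaces, we minimize a family of slightly tilted distances.

\begin{proof}
For $0\leq i\leq200$ define
\[
\Phi_i(X)=\delta(U,X)+\frac i{400}(\dim X-\dim U).
\]
Then $\frac12\delta(U,X)\leq\Phi_i(X)\leq\frac32\delta(U,X)$. For $H\leq\Ga$, let $e_i(H)$ be the minimum of $\Phi_i$ over the $H$-invariant subspaces, and let $e(H)=\sum_ie_i(H)$. Each $e_i(H)$ is non-negative, and does not decrease when $H$ is enlarged.

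If $H\leq H_{k-1}(\h)$ for some $\h\sim_j\g$, then $\delta(U,xU)\leq2t$ for all $x\in H$, by (P2). So Lemma \ref{lem:median} gives
\begin{equation}\label{eq:energy}
e_i(H)\leq3t,\qquad e(H)\leq603t.
\end{equation}

{\bf Step 1.} {\em Choice of the tuple.} Start with $\h=\g$ and $l=j$. As long as some $x\in\cP_l(\h)$ satisfies
\[
e(\langle H_l(\h),x\rangle)>e(H_l(\h))+10^{-4}t,
\]
bring $x$ to position $l+1$, keeping the first $l$ entries, and increase $l$ by one. By \eqref{eq:energy}, this happens at most $603\cdot10^4<b$ times. We end with $\h\sim_j\g$, an index $l<j+b$, and a group $H=H_l(\h)$ such that
\begin{equation}\label{eq:stable}
e_i(\langle H,x\rangle)\leq e_i(H)+10^{-4}t\quad\text{for all $i$ and all }x\in\cP_l(\h).
\end{equation}

{\bf Step 2.} {\em Choice of the subspace.} For any subspaces $X,Y$ and any $i<200$, inequality \eqref{eq:submod} gives
\[
\Phi_i(X+Y)+\Phi_{i+1}(X\cap Y)\leq\Phi_i(X)+\Phi_{i+1}(Y)-\frac1{400}\dim\frac Y{X\cap Y}.
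\]
If $X$ and $Y$ are $H$-invariant, the left side is at least $e_i(H)+e_{i+1}(H)$. In that case
\begin{equation}\label{eq:exchange}
\frac1{400}\dim\frac Y{X\cap Y}\leq\bigl(\Phi_i(X)-e_i(H)\bigr)+\bigl(\Phi_{i+1}(Y)-e_{i+1}(H)\bigr).
\end{equation}
Choose $H$-invariant subspaces $W_i$ with $\Phi_i(W_i)=e_i(H)$. By \eqref{eq:exchange}, $W_0\supseteq W_1\supseteq\dots\supseteq W_{200}$. By \eqref{eq:energy}, $\delta(U,W_i)\leq6t$, so $\dim W_0-\dim W_{200}\leq12t$. Hence one of the $100$ odd indices $i$ satisfies
\[
\dim W_{i-1}-\dim W_{i+1}\leq0.12\,t.
\]
Fix this $i$ and put $W=W_{i+1}$.

{\bf Step 3.} {\em The estimate.} Let $x\in\cP_l(\h)$. By \eqref{eq:stable}, there is a subspace $W'$, invariant under both $H$ and $x$, with $\Phi_i(W')\leq e_i(H)+10^{-4}t$. Apply \eqref{eq:exchange} to $(X,Y)=(W',W)$ at index $i$, and to $(X,Y)=(W_{i-1},W')$ at index $i-1$. We obtain
\[
\dim\frac W{W\cap W'}\leq0.04\,t,\qquad\dim\frac{W'}{W'\cap W_{i-1}}\leq0.04\,t.
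\]
The second inequality gives $\dim W'-\dim W\leq0.16\,t$. Therefore
\[
\delta(W,W')=2\dim\frac W{W\cap W'}+\dim W'-\dim W\leq0.24\,t.
\]
Since $xW'=W'$, it follows that $\delta(W,xW)\leq0.48\,t$. By (P1), this holds for all $x\in\cP_{j+b}(\h)$.
\end{proof}

\begin{prop}\label{prop:near}
Suppose that $M\neq0$ and $k>j+b(1+\log\dim M)$. If $\delta(U,xU)\leq t$ for all $x\in\cP_j(\g)$, then there is a $\Ga$-invariant subspace $W$ with $\delta(U,W)\leq12t$.
\end{prop}

\begin{proof}
We may assume that $t\leq\dim M$. Apply Lemma \ref{lem:halving} $s=1+\lfloor\log\dim M\rfloor$ times, with the parameters $t,t/2,t/4,\dots$. This gives a tuple $\h$ and a subspace $W$ with $\delta(U,W)\leq12t$, such that $\delta(W,xW)\leq2^{-s}t<1$ for all $x\in\cP_{j+sb}(\h)$. Since $\delta$ is integer-valued, these elements preserve $W$. By (P2) they generate $\Ga$.
\end{proof}

The conclusion of Proposition \ref{prop:near} does not involve $\h$. So the entries frozen in its proof remain available, and repeated use of the proposition does not add up their number.

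\subsection{Irreducibility}
From now on the ground field is algebraically closed. Theorem \ref{thm:irr} is the case $j=0$ of the next proposition.

\begin{prop}\label{prop:irr}
Let $V$ be an irreducible $\Ga$-module of dimension $n\geq2$, and let $k\geq j+4b\log n$. Then there are $\h\sim_j\g$ and $l$, with $j\leq l\leq j+210\log n$, such that $H_l(\h)$ is irreducible on $V$.
\end{prop}

\begin{proof}
Suppose that we have reached $\h\sim_j\g$ and $l$ in the stated range. Let $U\subseteq\End(V)$ be the span of the image of $H_l(\h)$, and let $u=\dim U$. Let $u+\Delta$ be the largest dimension of the span of $\langle H_l(\h),x\rangle$, for $x\in\cP_l(\h)$. We claim that
\begin{equation}\label{eq:growth}
72\Delta\geq\min\{u,n^2-u\}.
\end{equation}

For $x\in\cP_l(\h)$, both $\delta(U,xU)$ and $\delta(U,Ux^{-1})$ are at most $2\Delta$. Also $k>l+b(1+\log n^2)$. So Proposition \ref{prop:near} applies to the left and to the right action of $\Ga$ on $\End(V)$. Since $\Ga$ spans $\End(V)$, we obtain a left ideal $I$ and a right ideal $J$, each within distance $24\Delta$ of $U$.

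The ideal $I$ consists of the maps vanishing on some subspace, of codimension $a$ say. The ideal $J$ consists of the maps with image in some subspace, of dimension $a'$ say. Thus $\dim I=an$, $\dim J=a'n$ and $\dim(I\cap J)=aa'$. It follows that
\begin{align*}
48\Delta\geq\delta(I,J)&=a(n-a')+a'(n-a)\\
&\geq\min\{an,n^2-an\}\geq\min\{u,n^2-u\}-24\Delta.
\end{align*}
This proves \eqref{eq:growth}.

If $u<n^2$, bring an element attaining $\Delta$ to position $l+1$ and repeat. While $u\leq n^2/2$, each step multiplies $u$ by at least $73/72$. Afterwards, each step multiplies $n^2-u$ by at most $71/72$. Each phase takes at most $101\log n$ steps, so $l$ stays in the stated range. At the end $U=\End(V)$.
\end{proof}

\begin{lem}\label{lem:length}
Let $M$ be a $\Ga$-module of composition length $s$, and suppose that $H_j(\g)$ is irreducible on each composition factor. After reordering $g_{j+1},\dots,g_k$, there is $l$ with $j\leq l\leq j+s^2$ such that $H_l(\g)$ and $\Ga$ have the same invariant subspaces in $M$.
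\end{lem}

\begin{proof}
As long as the span of $H_l(\g)$ in $\End(M)$ is smaller than that of $\Ga$, some later entry lies outside it. Move this entry to position $l+1$. The resulting spans form a strictly increasing chain of $H_j(\g)\times H_j(\g)$-submodules of $\End(M)=M\otimes M^*$. This module has composition length $s^2$.
\end{proof}

\subsection{Enlarging the Field}
A chain of subfields can be arbitrarily long. Nevertheless, two entries suffice to reach the full trace field. Compare \cite[\S4]{AG}, where the field is enlarged with the help of maximal tori.

\begin{lem}\label{lem:field}
Let $\Ga\leq\GL_n(\Fp)$, and suppose that $H=H_j(\g)$ is irreducible, where $j\leq k-2$. Then there is $\h\sim_j\g$ with $\kappa(H_{j+2}(\h))=\kappa(\Ga)$.
\end{lem}

\begin{proof}
For each prime $\ell$ dividing $[\kappa(\Ga):\kappa(H)]$, let $E_\ell$ be the subfield of index $\ell$ in $\kappa(\Ga)$, and put $\Ga_\ell=\Ga\cap E_\ell[H]$. By Lemma \ref{lem:form}, $\Ga_\ell$ is a proper subgroup of $\Ga$, and every overgroup of $H$ in $\Ga$ with trace field smaller than $\kappa(\Ga)$ lies in some $\Ga_\ell$.

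Let $K=H_{k-2}(\g)$, and choose $x,y\in K$ uniformly and independently. We bound the probability that $xg_{k-1}$ and $yg_k$ both lie in $\Ga_\ell$. If $K\leq\Ga_\ell$, it is zero, because $\g$ generates $\Ga$.

Suppose that $K\not\leq\Ga_\ell$. The algebra $E_\ell[K]$ strictly contains $E_\ell[H]\cong M_n(E_\ell)$, and lies in $\kappa(\Ga)[H]\cong M_n(\kappa(\Ga))$. The algebras between these two correspond to the intermediate fields. As $\ell$ is prime, $E_\ell[K]$ has dimension $\ell n^2$ over $E_\ell$. A coset of $K\cap\Ga_\ell$ spans only $n^2$ dimensions, so $[K:K\cap\Ga_\ell]\geq\ell$. The elements $x\in K$ with $xg_{k-1}\in\Ga_\ell$ form at most one coset, and likewise for $y$. So the probability is at most $\ell^{-2}$.

Since $\sum_\ell\ell^{-2}<1$, there are $x,y\in K$ such that $\langle H,xg_{k-1},yg_k\rangle$ lies in no $\Ga_\ell$. Replace the last two entries by $xg_{k-1}$ and $yg_k$, and move them to positions $j+1$ and $j+2$.
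\end{proof}

\section{Proof of Theorem \ref{thm:main}}

If $\Ga$ is quasi-simple and $HZ(\Ga)=\Ga$, then $H\geq[\Ga,\Ga]=\Ga$. So a tuple generates $\Ga$, or is Nielsen redundant, exactly when its image in $\Ga/Z(\Ga)$ has the same property.

\subsection{Alternating and Symmetric Groups}
Thick subgroups of type (b) are handled by the random subproducts of Babai, Cooperman, Finkelstein, Luks and Seress \cite{BCFLS}.

\begin{lem}\label{lem:alt}
Let $\Ga$ be $A_m$ or $S_m$, with $m\geq9$. If $k>15\log m+1$, then every generating $k$-tuple of $\Ga$ is Nielsen redundant.
\end{lem}

\begin{proof}
The group $\Ga$ is transitive on the ordered $6$-tuples of distinct points. Suppose that $H_j(\g)$ has $o>1$ orbits on them. Let $w=g_{j+1}^{\epsilon_{j+1}}\cdots g_k^{\epsilon_k}$, where the $\epsilon_i\in\{0,1\}$ are uniform and independent.

For each orbit $O$, there is a last index $i>j$ with $g_iO\neq O$. Once the other exponents are fixed, at most one value of $\epsilon_i$ gives $wO=O$. So $w$ moves $O$ with probability at least $1/2$, and some choice of $w$ moves at least half of the orbits. This $w$ is a non-empty product, so it lies in $\cP_j(\g)$. The group $\langle H_j(\g),w\rangle$ has at most $3o/4$ orbits.

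Starting from $j=0$ and fewer than $m^6$ orbits, we reach a $6$-transitive subgroup in at most $15\log m$ steps. By the classification, it contains $A_m$ \cite[Chapter 4]{Cam}. At most one more entry is needed to generate $\Ga$.
\end{proof}

\subsection{Redundancy in Classical Groups}

\begin{prop}\label{prop:redundant}
There is an absolute constant $C_0$ with the following property. If $\Ga$ is a classical group of degree $n\geq n_0$ and $k\geq C_0\log n$, then every generating $k$-tuple of $\Ga$ is Nielsen redundant.
\end{prop}

\begin{proof}
We use the notation of \S\ref{sub:notation}. Suppose that $\g$ is not Nielsen redundant. We keep the name $\g$ while applying Nielsen moves.

Apply Proposition \ref{prop:irr} in turn to the non-trivial composition factors of $\End(V)$. By (F1) there are at most seven of them, each of dimension at most $n^2$. Then apply Lemma \ref{lem:length} with $M=\End(V)$. If $C_0$ is large enough, all this is possible, and we obtain $j=O(\log n)$ such that $H_j(\g)$ and $\Ga$ have the same invariant subspaces in $\End(V)$. By Lemma \ref{lem:thick}, $H_j(\g)$ is thick, and so it is irreducible on $V$.

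Now apply Lemma \ref{lem:field}. We obtain $j_0=O(\log n)$ such that $H_{j_0}(\g)$ is thick and has trace field $\kappa(\Ga)$. Increasing $j_0$ if necessary, we may assume that $j_0>15\log(n+2)+1$. The bound on $j_0$ does not depend on $C_0$, so we may also assume that $j_0<k$.

For $j=j_0,\dots,k-1$ in turn, put $K_j=H_j(\g)Z$. It is a proper subgroup of $\Ga$, since $\g$ is not Nielsen redundant. Hence $\bar N(K_j)$ is a non-trivial proper subgroup of the simple group $\bar\Ga$, and one of $g_{j+1},\dots,g_k$ fails to normalize it. Move that entry to position $j+1$ before going on.

No $K_j$ has type (b). Otherwise, by Lemma \ref{lem:alt}, Nielsen moves on the first $j$ entries would make one of them superfluous modulo $Z$, and $\g$ would be Nielsen redundant. So Proposition \ref{prop:chain} applies to $K_{j_0}<\dots<K_{k-1}$, and gives $k-1-j_0=O(\log n)$. This is a contradiction when $C_0$ is large enough.
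\end{proof}

\subsection{Connectivity}
The passage from redundancy to connectivity is standard; see \cite{P} or \cite[\S4]{AG}.

Suppose that $\Ga=\langle\gamma_1,\gamma_2\rangle$, and that all generating tuples of lengths $k$ and $k-1$ are Nielsen redundant. Using redundancy twice, we can move any generating $k$-tuple to one whose first $k-2$ entries generate $\Ga$. Multiplying by words in these entries, we turn the last two into $\gamma_1$ and $\gamma_2$. Multiplying by words in $\gamma_1$ and $\gamma_2$, we then reach $(1,\dots,1,\gamma_1,\gamma_2)$. So $\tilde X_k(\Ga)$ is connected. With Lemma \ref{lem:alt}, this proves the statement about $A_m$ in the introduction.

Now let $\Ga$ be quasi-simple of Lie type of rank $r$. It is generated by two elements, since its simple quotient is. Put $r_0=\max\{n_0,9\}$. If $r\geq r_0$, then $\Ga/Z(\Ga)$ is the simple quotient of a classical group of degree $n$, where $n_0\leq n\leq2r+2$. By Proposition \ref{prop:redundant} and the remark opening this section, every generating tuple of $\Ga$ of length at least $C_0\log(2r+2)$ is Nielsen redundant. Therefore $\tilde X_k(\Ga)$ is connected for $k\geq C_0\log(2r+2)+1$.

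If $r<r_0$, then $\tilde X_k(\Ga)$ is connected for $k\geq c(r_0)$, by Theorem \ref{thm:AG}. So Theorem \ref{thm:main} holds with $C=\max\{2C_0+1,c(r_0)\}$. \qed

\section{Appendix}
We finish the proof of Lemma \ref{lem:thick}. Let $q$ be even, let $\Ga$ be $\Sp_n(q)$ or $\Omega_n^\pm(q)$, and let $Y\subseteq\End(V)$ be $\Ga$-invariant of dimension less than $n^2/3$. By (F1), the composition factors of $Y$ are trivial, except for at most one Frobenius twist of $V$. We use that a classical group of large degree has no non-trivial representation of dimension at most $4$, and no proper subgroup of index at most its degree \cite[\S\S5.2--5.4]{KL}.

Choose $s\in\Ga$ of order $3$ that acts without non-zero fixed vectors on a non-degenerate plane $P$ defined over $\bF_q$, and trivially on $P^\perp$. Such an element exists in $\Sp_2(q)$, and in one of the cyclic groups $\Omega_2^\pm(q)$ of order $q\mp1$. Let $\Ga_1\leq\Ga$ be the classical group of degree $n-2$ acting on $P^\perp$. It commutes with $s$, and its space of fixed vectors is $P$.

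Since $s$ is semisimple, the composition factors of $Y$ show that
\[
[Y,s]=\{sys^{-1}-y:y\in Y\}
\]
has dimension at most $2$. The group $\Ga_1$ preserves this space, and so centralizes it. Thus $sys^{-1}-y$ preserves $P$ for each $y\in Y$. For $v\in P$, the $P^\perp$-component of $(sys^{-1}-y)v$ equals that of $y(s^{-1}-1)v$. As $s^{-1}-1$ is invertible on $P$, we conclude that $yP\subseteq P$.

Let $R$ be the unital algebra generated by $Y$. It is normalized by $\Ga$, and it has an irreducible submodule of dimension at most $2$ inside $P$. The $\Ga$-translates of this submodule span $V$. So $R$ is a product of at most $n$ matrix algebras, each of dimension at most $4$. The group $\Ga$ must fix each factor and act trivially on it. By Schur's lemma $R$, and hence $Y$, consists of scalars. \qed

\end{document}
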